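# Any feedback is enough: the exact Nash region of the Gaussian interference channel with noisy feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which achievable rates of a fully connected Gaussian interference channel are Nash equilibria when each user chooses its own code and has output feedback, however noisy. For two users, they are exactly the points of the capacity region at which each user gets at least its treat-interference-as-noise rate. For any number of users, the Nash region is the capacity region intersected with an upward-closed threat set. Hence Pareto-optimal equilibria always exist, and interference alignment can be sustained at equilibrium. The proof makes an arbitrary code self-enforcing at vanishing cost. We also give a counterexample to the published Nash region of the linear deterministic channel with noisy feedback.

## 1. Introduction

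Berry and Tse [1] asked which rates survive when every transmitter–receiver pair selfishly chooses its own code. The best previous results we know concern two users. In an $\eta$-equilibrium, no user can gain more than $\eta$ by deviating.

* **No feedback.** Berry and Tse found the Nash region of the linear deterministic channel, and that of the general Gaussian channel to within one bit.
* **Perfect feedback.** Perlaza, Tandon, Poor and Han [2] solved the deterministic channel. They approximated the Gaussian region to within one bit, for $\eta\ge1$ bit.
* **Noisy feedback.** Quintero, Perlaza, Gorce and Poor stated a characterization for the deterministic channel [3]. They later gave a Gaussian inner bound for $\eta\ge 1$ bit [4].

We remove the gap in rate, let $\eta\to0$, and allow any number of users and any finite feedback noise. The answer is expressed through the capacity region, which is itself unknown. For two users, this reduces the Nash problem entirely to the capacity problem. For three or more users our formula also involves a multi-letter threat set, which we bound between two explicit orthants.

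The result is a folk theorem. Etkin, Parekh and Tse [5] used punishments for spectrum sharing with Gaussian codebooks and interference treated as noise. With arbitrary codes, monitoring spectra is not enough. A user can send more data with a signal that looks the same, or substitute its own data for feedback it should relay. It can also move energy across time and forge other users' control messages.

Our protocol audits a few randomly chosen blocks after they have been sent. It borrows statistical review from Radner [6], scored reports from Miller, Resnick and Zeckhauser [7], secret tests from Rahman [8], and tamper-evident on–off signalling from Čapkun et al. [9]. Everything we need about these devices is proved below.

## 2. Model and results

There are $K\ge2$ users. Receiver $i$ observes $Y_i$, and transmitter $i$ observes $F_i$ with unit delay:
$$Y_{i,t}=\sum_j h_{ij}X_{j,t}+Z_{i,t},\qquad F_{i,t}=Y_{i,t}+\sigma_iZ'_{i,t}.$$
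All quantities are real, and the noises are independent standard Gaussians. We assume **$h_{ij}\neq0$ for $i\ne j$, and $0\le\sigma_i<\infty$**. Logarithms are natural, and vector inequalities are coordinatewise.

We use the game of [1], with feedback as in [2, 3]. A *strategy* of user $i$ consists of a block length $N_i$, a message $M_i$ of $k_i$ uniform bits, a decoder, and Borel encoders
$$X_{i,t}=f_{i,t}(M_i,\Omega_i,F_i^{t-1}),\qquad \sum_{t\le N_i}X_{i,t}^2\le N_i .$$
Here $\Omega_i$ is randomness known only to pair $i$. The strategy is repeated in consecutive blocks with fresh $M_i,\Omega_i$. Its rate is $k_i\log2/N_i$.

User $i$ is *$\varepsilon$-reliable* if its average bit error probability is at most $\varepsilon$ in every block. Its payoff is then its rate, and otherwise zero. A deviator may use any strategy, of any block length. By concatenation, any given profile of strategies can be taken to have a common block length.

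The *capacity region* $\mathcal C$ consists of those $R$ such that, for all $\eta,\varepsilon>0$, some $\varepsilon$-reliable profile has rates within $\eta$ of $R$. The *Nash region* $\mathcal N$ consists of those $R$ such that, for every $\eta>0$ and all sufficiently small $\varepsilon$, some such profile is an $\eta$-equilibrium. (In [1], rates are attained exactly and a closure is taken afterwards. We build the closure into the definition.)

For a profile $s$, let $b_i(s)$ be the capacity available to user $i$ when the others play $s$. It is defined formally in Section 3. The *threat set* is
$$\mathcal T=\operatorname{closure}\{R:\ R\ge b(s)\text{ for some profile }s\}.$$
The profile $s$ need be neither reliable nor an equilibrium. Put
$$L_i=\tfrac12\log\Big(1+\frac{h_{ii}^2}{1+\sum_{j\ne i}h_{ij}^2}\Big),\qquad 
L_i^-=\tfrac12\log\Big(1+\frac{h_{ii}^2}{1+(\sum_{j\ne i}|h_{ij}|)^2}\Big).$$
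By Cauchy–Schwarz, $0\le L_i-L_i^-\le\frac12\log(K-1)$.

**Theorem 1.** *For every $K\ge2$,*
$$\mathcal N=\mathcal C\cap\mathcal T,\qquad \{R\ge L\}\subseteq\mathcal T\subseteq\{R\ge L^-\}.$$
*In particular, for two users,*
$$\boxed{\ \mathcal N=\Big\{R\in\mathcal C:\ R_i\ge\tfrac12\log\Big(1+\frac{h_{ii}^2}{1+h_{ij}^2}\Big)\text{ for }\{i,j\}=\{1,2\}\Big\}.\ }$$

The main step is the following.

**Theorem 2 (enforcement).** *Let $R\in\mathcal C$, let $s$ be any profile, and let $\delta,\varepsilon>0$. There is an $\varepsilon$-reliable profile $s^*$ with rates within $\delta$ of $R$ such that*
$$b_i(s^*)\le\max\{R_i,b_i(s)\}+\delta\quad\text{for all }i.$$

**Corollary 3.**

1. *$\mathcal N$ is nonempty. Every point of $\mathcal C$ that dominates a point of $\mathcal N$ lies in $\mathcal N$. In particular, $\mathcal N$ contains Pareto-optimal points of $\mathcal C$.*
2. *If the channel is invariant under permutations of the users, the sum capacity is attained in $\mathcal N$.*
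3. *For almost every matrix $(h_{ij})$, the channel with gains $\sqrt P\,h_{ij}$ has points of $\mathcal N$ with every $R_i\ge(\frac12-o(1))\frac12\log P$ as $P\to\infty$. Thus selfish users can attain $K/2$ degrees of freedom.*

Section 7 shows that Theorem 1 fails by an unbounded margin without feedback.

## 3. Best responses

Fix a user $i$, and write $X,Y,F$ for its signals on the interval under discussion. Write $w=\mathbb E\|X\|^2$ for its expected energy there. The noises, messages and private randomness are called the *primitive variables*.

Consider an interval made of whole blocks of the other users. An *experiment* is a random element $A$ together with inputs $X_t=\phi_t(A,F^{t-1})$. We require $A$ to be independent of the noises and of the other users' primitive variables on the interval. For a profile $s$ of common block length $N$, define
$$b_i(s)=\sup\{I(A;Y)/N:\ \text{one-block experiments with }w\le N\}.$$

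We use two elementary bounds. First, suppose each other user spends energy at most $\ell$ on an interval of length $\ell$, and $A$ is determined before that interval. Let $H=\max_k\sum_jh_{kj}^2$. Since each $Z_{i,t}$ is fresh, $h(Y|A)\ge\frac\ell2\log2\pi e$. The maximum-entropy bound on $h(Y)$ then gives
$$I(A;Y)\le\tfrac\ell2\log\big(1+H(K-1+w/\ell)\big)\le c_\delta\ell+\delta w\tag{1}$$
for every $\delta>0$, where $c_\delta$ depends only on $\delta$ and the channel. In particular, $b_i(s)\le\beta:=\frac12\log(1+HK)$.

Second, cut an interval into consecutive pieces. Let $A_k$ consist of $A$ and all primitive variables used before piece $k$. The chain rule gives
$$I(A;Y)\le\sum_kI(A_k;Y^{(k)}).\tag{2}$$

**Lemma 1.** *Fix $s$ and $i$.*

*(a) There is $\mu\in[0,\beta]$ such that every experiment on whole blocks of total length $\ell$ satisfies $I(A;Y)\le\ell\, b_i(s)+\mu(w-\ell)$.*

*(b) For $\varepsilon<\frac12$, every $\varepsilon$-reliable deviation has rate at most $b_i(s)/(1-H_2(\varepsilon))$, where $H_2$ is binary entropy in bits.*

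*(c) For all $\varepsilon,\eta>0$, some $\varepsilon$-reliable deviation has rate at least $b_i(s)-\eta$.*

*Proof.* (a) Let $\Phi(u)$ be the supremum defining $b_i(s)$, but with the constraint $w\le Nu$. It is finite, nonnegative and nondecreasing. It is also concave, because a random choice between two experiments can be included in $A$. A supergradient $\mu$ at $u=1$ therefore lies in $[0,\beta]$. This proves the claim for one block, and (2) extends it to several.

(b) Let the deviation have block length $N'$ and rate $R'$. Successive intervals of length $NN'$ are independent. On one of them, let $A$ be the deviator's messages and randomness. Fano's inequality for bit errors and part (a) give
$$NN'R'(1-H_2(\varepsilon))\le I(A;Y)\le NN'b_i(s).$$

(c) A nearly optimal experiment defines a channel $A\mapsto Y$ that is memoryless across blocks. Use a random code whose codewords consist of $r$ independent copies of $A$. By the channel coding theorem, every rate below $I(A;Y)$ per block has vanishing error as $r\to\infty$. The block energies are i.i.d. with mean at most $N$. Append a small fixed fraction of silent blocks, and stop transmitting if the energy budget would be exceeded. By the law of large numbers, this happens with vanishing probability. ∎

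**Lemma 2.** $\{R\ge L\}\subseteq\mathcal T\subseteq\{R\ge L^-\}$.

*Proof.* Write $U=Y-h_{ii}X$. Against any profile, take $A=X$ i.i.d. standard Gaussian. By the feedback delay, $X_t$ is independent of $U_t$. Gaussian noise is the worst additive noise for a Gaussian input, so
$$I(X;Y)\ge\sum_tI(X_t;Y_t)\ge\sum_t\tfrac12\log\big(1+h_{ii}^2/\mathbb EU_t^2\big)\ge NL_i^-.$$
The last step uses convexity and $\mathbb E\|U\|^2\le N\big(1+(\sum_{j\ne i}|h_{ij}|)^2\big)$.

For the other inclusion, let each user send an independent uniform point of the ball of radius $\sqrt N$. In any experiment, $X_t$ is a function of $(A,Z_i',U^{t-1})$, and $U$ is independent of $(A,Z_i')$. The law of $U$ is invariant under changing the sign of one coordinate, so $\mathbb E X_tU_t=0$. Hence
$$h(Y)\le\tfrac N2\log\Big(2\pi e\big(1+\textstyle\sum_jh_{ij}^2\big)\Big),\qquad h(Y|A)\ge h(Y|A,Z_i')=h(U).$$
The entropy power of the uniform law on the ball tends to $1$. The entropy power inequality, applied to $U$, now gives $b_i(s)\le L_i+o(1)$ for every $i$ as $N\to\infty$. ∎

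## 4. Auditing one block

Fix $R\in\mathcal C$ and $\delta,\varepsilon\in(0,\frac12)$.

### 4.1 A regular code

**Lemma 3.** *For arbitrarily large $n$, there are deterministic codes of length $n$, with rates within $\delta$ of $R$ and bit error probabilities at most $\varepsilon/2$, that have two further properties. The strictly causal encoders $F\mapsto f_j(m,F)\in\mathbb R^n$ are continuous, and $\|f_j(m,F)\|^2=n$ for all $m,F$.*

*Proof.* Take an $\varepsilon/(4K)$-reliable profile with rates within $\delta/2$ of $R$, and concatenate it to a large length $n-1$. Fix values of the $\Omega_j$ for which the error probabilities sum to at most $\varepsilon/4$.

Each encoder coordinate is a bounded Borel function, hence a Lebesgue-a.e. limit of continuous functions of the same arguments. Clip these approximants, in time order, at plus or minus the square root of the remaining energy budget. This preserves continuity and a.e. convergence.

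Given the messages, consider the vector of all $Y_j$ and of those $F_j$ with $\sigma_j>0$. Its density is a product of Gaussian factors whose means are linear in the encoder values. These densities converge a.e., and so in $L^1$ by Scheffé's lemma. With the same decoders, the error probabilities therefore converge. Finally, append one symbol that brings the energy to exactly $n$. ∎

Let $\mathcal M_j$ be the message sets, and let $p\in(0,\frac12)$. In a *cooperative block*, each user independently and secretly chooses one of three modes:

* *data*, with probability $1-2p$: use the code;
* *silent*, with probability $p$: send zeros;
* *probe*, with probability $p$: send independent uniform signs $\pm1$.

The bit error probabilities are then at most $\varepsilon/2+2Kp$.

For the rest of this section, the users other than $i$ play a cooperative block and $i$ runs any experiment. Put $V=F-h_{ii}X$. By induction, $X_t$ is a function of $(A,V^{t-1})$. Define the open set
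$$G=\{(x,v)\in\mathbb R^{2n}:\ \|x-f_i(m,v+h_{ii}x)\|<1\text{ for some }m\in\mathcal M_i\}.$$
User $i$ *complies* if $(X,V)\in G$. Let $q$ be the probability that it does not.

### 4.2 Compliance limits the rate

The message $m$ in the definition of $G$ may depend on the whole feedback sequence. The next lemma shows that this freedom does not help.

**Lemma 4.** *After enlarging $c_\delta$, the following holds for all $n$ above a threshold depending only on $\delta$ and the channel. Every experiment satisfies*
$$I(A;Y)\le n(R_i+2\delta)+\delta w+c_\delta nq,\qquad w\ge n(1-\delta-q).$$

*Proof.* Compliance implies $\|X\|\ge\sqrt n-1$. Thus $w\ge(1-q)(n-2\sqrt n)$, which gives the second bound.

Let $g>0$ be the norm of the column $(h_{ji})_j$. Let $\zeta_t$ be the component of the noise vector $(Z_{j,t})_j$ along this column, and put $U=gX+\zeta$. Let $S$ consist of the orthogonal noise components, all feedback noises, and the other users' primitive variables. Then $A$, $S$ and $\zeta$ are independent. Given $S$, all outputs and feedback signals up to time $t$ are functions of $U^t$, and these functions do not involve $A$. Hence $I(A;Y)\le I(A;U|S)$.

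Fix $S$ and set $x^m(u)=f_i(m,F(u))$. Let $\varphi_\lambda$ be the $N(0,\lambda I_n)$ density, where $\lambda=\max\{2,g^2/\delta\}$. Each $x^m$ is strictly causal, so
$$\psi(u)=\frac1{2|\mathcal M_i|}\sum_m\varphi_1\big(u-gx^m(u)\big)+\frac12\varphi_\lambda(u)$$
is a probability density. The density of $U$ given $(A,S)$, evaluated at $U$, equals $\varphi_1(\zeta)$. Therefore
$$I(A;U|S)\le\mathbb E\log\frac{\varphi_1(\zeta)}{\psi(U)}.$$

If $i$ complies, keep only a term of $\psi$ with $\|X-x^m(U)\|<1$. The logarithm is then at most
$$\log(2|\mathcal M_i|)+g\|\zeta\|+g^2/2.$$
Otherwise keep only the last term. Since $\lambda\ge2$, the logarithm is then at most
$$\log2+\tfrac n2\log\lambda+g^2\|X\|^2/\lambda.$$
Taking expectations,
$$I(A;Y)\le\log(2|\mathcal M_i|)+g\sqrt n+g^2/2+\delta w+\tfrac{nq}2\log\lambda.$$
Since $\log|\mathcal M_i|\le n(R_i+\delta)$, the claim follows. ∎

### 4.3 A score that detects noncompliance

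Assign to each user $i$ an *auditor* $a\ne i$. After the block, $i$ reports a value $(\hat x,\hat v)$ for $(X,V)$. A *score* is a function of the report, of the auditor's own mode, inputs and feedback, and of which remaining users were in silent mode.

**Lemma 5.** *There are a finite set of reports, an honest reporting rule, and a bounded score $\xi$ with the following properties.*

*(a) If $i$ plays the cooperative block and reports honestly, then $\mathbb E\xi\le4p$.*

*(b) For every experiment and every report that is a function of $(A,V)$, we have $\mathbb E\xi\ge q-p$.*

*Proof.* We first allow all reports in $\mathbb R^{2n}$.

*Step 1: on a test event, the truth is the best report.* Let $E$ be the event that $a$ probes and all users other than $i,a$ are silent. It is independent of $A$ and has probability $\pi_0=p^{K-1}$. Let $D$ be the probe, and put $V'=F_a-h_{aa}X_a$. On $E$,
$$V_t=h_{ia}D_t+Z_{i,t}+\sigma_iZ'_{i,t},\qquad V'_t=h_{ai}X_t+Z_{a,t}+\sigma_aZ'_{a,t}.$$
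Given $E$ and $(A,V)$, the sign $D_t$ has mean $\theta(V_t)$, where
$$\theta(v)=\tanh\big(h_{ia}v/(1+\sigma_i^2)\big)$$
is strictly monotone. Under the same conditioning, the noise in $V'_t$ is still $N(0,1+\sigma_a^2)$. Define the bounded variable
$$Q=\frac{\mathbf 1_E}{\pi_0}\sum_{t=1}^n\Big[(\theta(\hat v_t)-D_t)^2-e^{-(V_t'-h_{ai}\hat x_t)^2}\Big].$$
Let $\alpha=(3+2\sigma_a^2)^{-1/2}$. For $Z\sim N(0,1+\sigma_a^2)$ we have $\mathbb E e^{-(u+Z)^2}=\alpha e^{-\alpha^2u^2}$. Conditioning on $(A,V)$ therefore gives
$$\mathbb EQ=Q_0+\mathbb E[d\mid E],\tag{3}$$
where
$$d=\sum_t\Big[(\theta(\hat v_t)-\theta(V_t))^2+\alpha\big(1-e^{-\alpha^2h_{ai}^2(\hat x_t-X_t)^2}\big)\Big]\ge0.$$
The constant $Q_0=n(1-\mathbb E[\theta(V_1)^2|E]-\alpha)$ depends on neither the experiment nor the report.

*Step 2: concealing noncompliance requires a lie of fixed size.* Under honest play, $(X,V)\in G$ with probability at least $1-2p$. Since $G$ is open, there is a compact $\Gamma\subset G$ whose interior has honest probability at least $1-3p$. Define the event
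$$\mathcal B=\{(\hat x,\hat v)\in\Gamma,\ (X,V)\notin G\}.$$
On $\mathcal B$, some coordinate of the report differs from the truth by at least a fixed $r>0$. The report lies in a bounded set, and $\theta$ is continuous and strictly monotone. Hence $d\ge\gamma$ on $\mathcal B$, for a fixed $\gamma>0$.

*Step 3: the user cannot confine its lies to untested blocks.* Given $A$ and $E$, the vector $V$ has a fixed, everywhere positive density $\rho$.

In every mode, the other users' symbols are bounded by $\sqrt n$. So $V_t$ is a term bounded by $\Lambda=\sqrt n\sum_{j\ne i}|h_{ij}|$ plus fresh Gaussian noise, whose density we call $\chi$. Given $A$ alone, the density of $V$ is therefore at most
$$\bar\rho(v)=\prod_t\sup_{|u|\le\Lambda}\chi(v_t-u).$$
This function is integrable and does not depend on the experiment. By dominated convergence, there is $\kappa>0$ with $\int(\bar\rho-\kappa\rho)^+\le p$. Since $\mathcal B$ is determined by $(A,V)$,
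$$\mathbb P(\mathcal B)\le\kappa\,\mathbb P(\mathcal B|E)+p\le\frac\kappa\gamma\,\mathbb E[d|E]+p.\tag{4}$$

*Step 4: the score.* Set
$$\xi=\mathbf 1\{(\hat x,\hat v)\notin\Gamma\}+\frac\kappa\gamma(Q-Q_0).$$
By (3) and (4),
$$\mathbb E\xi\ge\mathbb P((\hat x,\hat v)\notin\Gamma)+\mathbb P(\mathcal B)-p\ge q-p.$$
This proves (b), for any restriction of the set of reports.

Now let the honest user round $(X,V)$ to a finite grid. As the grid becomes finer and larger, $d\to0$ boundedly. Also, the report eventually lies in $\Gamma$ whenever $(X,V)$ lies in the interior of $\Gamma$. Thus $\limsup\mathbb E\xi\le3p$, and a suitable finite grid gives (a). ∎

Let $\bar\xi$ bound the absolute values of all $K$ scores.

## 5. Proof of Theorem 2

We choose the parameters in the following order.

1. Choose $n$ and the code so that Lemmas 3 and 4 hold.
2. Choose $p\le\min\{\varepsilon/(8K),\ \delta/(7(c_\delta+\beta))\}$. Lemma 5 then supplies the scores and $\bar\xi$.
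3. Choose an integer $T\ge\max\{(\bar\xi+1)/p,\ 8K\bar\xi^2/(p^2\varepsilon)\}$.
4. Let $B\to\infty$ through multiples of the block length of $s$.

All $o(1)$ terms below refer to this last limit and are uniform over deviations.

### 5.1 The profile $s^*$

One block of $s^*$, called a *frame*, consists of $T$ *epochs*. Each epoch has a data phase of length $Bn$, followed by a control phase. Every user starts the frame *calm*. It may become *triggered*, and then stays triggered until the frame ends.

**Data phase.** A user that is calm at the start of the epoch plays $B$ independent cooperative blocks with fresh message bits. A user $j$ that is triggered at the start plays $s_j$ repeatedly, with dummy messages. Receivers always apply the decoder of Lemma 3 to each block.

**Control signals.** A *pulse* is a fresh uniform symbol from $[-B^{1/4},B^{1/4}]$. Transmitter $k$ *hears* a pulse in a slot if $|F_k-h_{kk}X_k|>B^{1/8}$. A bit is broadcast over two slots, by a pulse in the first for $0$ or in the second for $1$. A listener that hears a pulse in both slots, or in neither, becomes triggered. Each user acts on what it decodes, replacing invalid words by a fixed default.

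**Audits.** The users that were calm at the start of the epoch take part in all $K$ audits, even if they become triggered meanwhile. The others stay silent. For $i=1,\dots,K$ in turn:

1. The auditor of $i$ draws $J$ uniformly from $\{1,\dots,B\}$ and broadcasts it.
2. User $i$ broadcasts its honest report for block $J$ of this epoch.
3. Each remaining user, in turn, broadcasts whether it was in silent mode in block $J$.
4. The auditor computes $\xi$ and adds $\xi-4p$ to its running total for $i$ in this frame. It becomes triggered if the total exceeds $pT$.

**Alarm.** In one last slot, every triggered user sends a pulse. Every user that hears a pulse there becomes triggered.

These steps take $O(\log B)$ slots and energy $O(B^{1/2}\log B)$ per user. Pad the control phase with silence to a fixed length $O(B^{1/2}\log B)$ that is at least this energy. The power constraint then holds in every phase. The control phases take a fraction $o(1)$ of the time, so the rates are within $\delta+o(1)$ of $R$.

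Call a user *honest* if it follows $s^*$. A *miss* occurs when an honest user $k$ fails to hear a pulse sent by another honest user $j$. The pulse value is independent of everything else in its slot. So, whatever a deviator sends, a given miss has probability at most $B^{-1/8}/|h_{kj}|$. There are $O(T\log B)$ slots, and hence
$$\mathbb P(\text{some miss in the frame})=o(1).\tag{5}$$
If there is no miss, an honest listener either decodes an honest sender's bit correctly or becomes triggered.

### 5.2 Reliability

Suppose all users are honest. With probability $1-o(1)$ there is no miss, and no noise sample in a control slot is large enough to be heard as a pulse.

Compare the actual run with an ideal run in which control messages are error-free and nobody is triggered. In the ideal run, the scores of user $i$ are i.i.d. across epochs, with mean at most $4p$. By Kolmogorov's inequality, the probability that any running total ever exceeds $pT$ is at most $K\bar\xi^2/(p^2T)\le\varepsilon/8$.

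Outside these events, the two runs agree. Each bit error probability is therefore at most
$$\varepsilon/2+2Kp+\varepsilon/8+o(1)\le\varepsilon.$$

### 5.3 A deviator rarely cheats before it is punished

Let user $i$ run any experiment on a frame, with expected energy at most the frame length $N$. Let all other users be honest. Call an epoch *calm* if all honest users are calm at its start, *punishing* if all are triggered at its start, and *mixed* otherwise.

If there is no miss, the alarm ensures that at most one epoch is mixed. By (5),
$$\mathbb E[\text{number of mixed epochs}]\le1+o(1).\tag{6}$$

Let $C_\tau$ be the event that epoch $\tau$ is calm. Let $q_{\tau,k}$ be the probability, given $C_\tau$, that $i$ does not comply in block $k$ of that epoch. Put $\bar q_\tau=B^{-1}\sum_kq_{\tau,k}$. We claim that
$$\sum_\tau\mathbb P(C_\tau)\,\bar q_\tau\le6pT+\bar\xi+o(1).\tag{7}$$

In a calm epoch, let $\xi_\tau$ be the score of $i$ computed from the report that the auditor decoded and the *true* modes of the remaining users in block $J$. We bound these scores from both sides.

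*Upper bound.* The calm epochs form an initial segment $1,\dots,\nu$, and no honest user becomes triggered before epoch $\nu$. So, if there is no miss, the auditor actually computes $\xi_\tau$ for each $\tau<\nu$, and its total after those epochs is at most $pT$. This gives $\sum_{\tau\le\nu}\xi_\tau\le5pT+\bar\xi$. By (5),
$$\sum_\tau\mathbb P(C_\tau)\,\mathbb E[\xi_\tau|C_\tau]\le5pT+\bar\xi+o(1).\tag{8}$$

*Lower bound.* Condition on $C_\tau$, which depends only on earlier epochs. Let $\omega_k$ consist of the noises and the honest users' primitive variables in block $k$. Let $\tilde A_k$ consist of $A$ and all other primitive variables, except the index $J$ drawn for this audit of $i$. Then $\omega_k$, $\tilde A_k$ and $J$ are independent. The behaviour of $i$ in block $k$ is an experiment with random element $\tilde A_k$.

From the end of block $k$ to the end of $i$'s report, $\omega_k$ can affect the signals in only two ways. One is through $i$'s own observation $V^{(k)}$. The other is through honest users' answers about block $k$ in earlier audits of this epoch. (Becoming triggered changes no transmission before the alarm slot.)

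Consider an auxiliary run in which those answers are replaced by fixed words and $J$ is set to $k$. In that run, the decoded report is a function of $(\tilde A_k,V^{(k)})$. Its score $\xi^{(k)}$, again computed with the true modes, is independent of $J$. By Lemma 5(b), it has mean at least $q_{\tau,k}-p$.

In the real run, honest users have answered about at most $K^2$ blocks before $J$ is drawn. Unless $J$ is one of these blocks, $\xi_\tau=\xi^{(J)}$. Hence
$$\mathbb E[\xi_\tau|C_\tau]\ge\bar q_\tau-p-2\bar\xi K^2/B.$$
Together with (8), this proves (7).

### 5.4 The deviator's information

Let $r_i=\max\{R_i,b_i(s)\}$, and let $\mu\in[0,\beta]$ be the multiplier of Lemma 1(a) for $s$.

Apply (2) to the epochs. In each term, condition on the type of the epoch, at a cost of at most $\log3$. Then apply (2) again within the epoch. We claim that each resulting piece, of length $\ell$ and conditional expected energy $w$, contributes at most
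$$\ell r_i+\mu(w-\ell)+\delta w+(2+\beta)\delta\ell+(c_\delta+\beta)\ell u,\tag{9}$$
with $u$ as follows.

* **Block $k$ of a calm epoch: $u=q_{\tau,k}$.** Use the first bound of Lemma 4, and add $\mu(w-n)+\beta n(\delta+q_{\tau,k})$. This quantity is nonnegative by the second bound.
* **The data phase of a punishing epoch: $u=0$.** Use Lemma 1(a).
* **A control phase, or the data phase of a mixed epoch: $u=1$.** Use (1) and $\mu(w-\ell)+\beta\ell\ge0$.

Average (9) over the epoch types and sum over the frame. The total expected energy is at most $N$, so the terms $\mu(w-\ell)$ have a nonpositive sum. This accounts for any shifting of energy between phases. By (6) and (7),
$$\frac{I(A;Y)}N\le r_i+(3+\beta)\delta+(c_\delta+\beta)\Big(6p+\frac{\bar\xi+1}T\Big)+o(1).$$
By the choice of $p$ and $T$, we get $b_i(s^*)\le r_i+(5+\beta)\delta$ for large $B$. Since $\beta$ depends only on the channel, rescaling $\delta$ proves Theorem 2. ∎

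## 6. Proofs of Theorem 1 and Corollary 3

*Theorem 1.* Let $R\in\mathcal N$. Then $R\in\mathcal C$. For each $\eta>0$ there is a reliable $\eta$-equilibrium $s$ with rates within $\eta$ of $R$. Lemma 1(c) gives $b_i(s)\le R_i+2\eta$ for all $i$. Hence $R\in\mathcal T$.

Conversely, let $R\in\mathcal C\cap\mathcal T$ and $\eta>0$. Choose $s$ with $b_i(s)\le R_i+\eta/4$ for all $i$. Let $\varepsilon<\frac12$ be any positive number with $\beta H_2(\varepsilon)/(1-H_2(\varepsilon))\le\eta/4$. Theorem 2 with $\delta=\eta/4$ gives an $\varepsilon$-reliable profile $s^*$ with rates within $\eta/4$ of $R$ and $b_i(s^*)\le R_i+\eta/2$. By Lemma 1(b), no deviation earns more than $R_i+3\eta/4$. So $s^*$ is an $\eta$-equilibrium, and $R\in\mathcal N$.

Lemma 2 gives the bounds on $\mathcal T$. For $K=2$ we have $L=L^-$. ∎

*Corollary 3.* Treating interference as noise achieves $L$, so $L\in\mathcal N$. The set $\mathcal T$ is upward closed, and $\mathcal C$ is compact. A maximizer of the sum rate over $\{R\in\mathcal C:R\ge L\}$ therefore lies in $\mathcal N$, and it is Pareto optimal in $\mathcal C$. This proves part 1.

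For a symmetric channel, time sharing shows that some symmetric point attains the sum capacity. That point dominates the symmetric point $L\in\mathcal C$, which proves part 2.

Motahari, Oveis-Gharan, Maddah-Ali and Khandani [10] proved that, for almost every real gain matrix, all users can simultaneously achieve $(\frac12-o(1))\frac12\log P$ without feedback. Each $L_i$ stays bounded as $P\to\infty$, so these rates eventually dominate $L$. This proves part 3. ∎

## 7. Comparison with earlier models

### 7.1 Some feedback is necessary

**Proposition 4.** *Let $K=2$, with direct gains $g_0=P^{1/2}$ and cross gains $g=P^{0.3}$. Measure rates in units of $\frac12\log P$, and let $P\to\infty$. Without feedback, every point of the Nash region has $R_1\le0.6+o(1)$. With any finite $\sigma_1,\sigma_2$, however fast they grow with $P$, the Nash region contains a point $(0.7,0.5)+o(1)$.*

*Proof.* The Han–Kobayashi scheme of [11] achieves $(0.7,0.5)+o(1)$ without feedback, using private rates $(0.4,0.3)$ and common rates $(0.3,0.2)$. Since $L_i=0.4+o(1)$, Theorem 1 gives the second claim.

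The first claim is a coarse form of the Berry–Tse outer bound, and we adapt their argument. Lemma 1 holds without feedback, by the same proof. Take a reliable equilibrium $s$ with $\eta\le1$, and with $\varepsilon$ so small that Fano's inequality gives $NR_j\le I(X_j;Y_j)+N$ in nats. We use the fact that a vector in $\mathbb Z^N$ with mean squared norm $O(N)$ has entropy $O(N)$. Implied constants do not depend on $P$.

Write $g_0X_2=g(M+D)$ with $M\in\mathbb Z^N$ and $D\in[0,1)^N$. Then $Y_2=gM+W$, where $W=gD+gX_1+Z_2$. Since $\lfloor W/g\rfloor$ has entropy $O(N)$,
$$h(Y_2)\le h(W\bmod g)+H(M)+O(N).$$
Replace $M$ by an independent $M'$ that is uniform on $\{0,\dots,\lfloor g_0/g\rfloor-1\}^N$. This respects the power constraint and leaves $h(Y_2|X_2)$ unchanged. The new output has entropy at least $h(W\bmod g)+H(M')$. Since $b_2(s)\le R_2+1$, it follows that
$$H(M)\ge N\log(g_0/g)-O(N).$$
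Because $g^2/g_0\ge1$, the vector $M$ can be estimated from $gX_2+Z_1$ with mean squared error $O(N)$. So $I(X_2;gX_2+Z_1)\ge H(M)-O(N)$. Finally,
$$I(X_1;Y_1)=h(Y_1)-h(Z_1)-I(X_2;gX_2+Z_1)\le N\log g+O(N),$$
and $\log g=0.6\cdot\frac12\log P$. ∎

Thus feedback far below the noise floor can change the Nash region by an unbounded number of bits. The linear deterministic model discards such feedback, so it cannot predict this effect.

### 7.2 A counterexample to the theorem of [3]

Monitoring also matters within the deterministic model. Take the example from [3] with parameters
$$(\overrightarrow n_{11},\overrightarrow n_{22},n_{12},n_{21},\overleftarrow n_{11},\overleftarrow n_{22})=(7,6,4,4,5,0).$$
Rates are now in bits. Theorem 1 of [3] asserts that every $\eta$-equilibrium has $R_1\le5+\eta$.

**Proposition 5.** *In this channel, $(6,2)$ is attained at an $\eta$-equilibrium for every $\eta>0$.*

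*Proof.* With inputs $u$ and $v$ over $\mathbb F_2$, the outputs are
$$Y_1=(u_1,\,u_2,\,u_3,\,u_4+v_1,\,u_5+v_2,\,u_6+v_3,\,u_7+v_4),$$
$$Y_2=(0,\,v_1,\,v_2,\,v_3+u_1,\,v_4+u_2,\,v_5+u_3,\,v_6+u_4).$$
Transmitter 1 sees the first five entries of $Y_1$, so it learns $v_2$.

User 2 sends uncoded bits on $v_1,v_6$ and zeros elsewhere. User 1 sends uncoded bits on every level except $u_4$. It keeps $u_4=0$ until it sees $v_2=1$. After that, it sends fresh uniform bits on $u_4$ for the rest of its block, of length $N$. These strategies achieve $(6,2)$ with no errors.

If user 1 deviates, the fourth entry of $Y_1$ is masked by a fresh uniform bit. So $I(A;Y_1)\le6N$.

Suppose user 2 deviates, and let $t^*$ be the first time in the block at which $v_2=1$. Entries four to six of $Y_2$ are always masked. Before $t^*$ the third entry is zero, and after $t^*$ the last entry is masked. Receiver 2 observes $t^*$, so the chain rule gives
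$$I(A;Y_2)\le2N+H(t^*)\le2N+\log_2(N+1).$$
As in Lemma 1(b), neither user can gain more than $\eta$ when $N$ is large and $\varepsilon$ is small. ∎

Here blocks repeat, as in [1]. The same proof works if both users are held to a single block of common length $N$. So the upper bound in Lemma 2 of [3], and hence its Theorem 1, fails for $\eta<1$. That bound does not account for punishment triggered by feedback.

The exact deterministic region with partial feedback is therefore open again. The exact Gaussian region without feedback, and a closed form for $\mathcal T$ when $K\ge3$, also remain open.
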